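\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{The Kazantsev spectrum for random flows with finite correlation time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the kinematic dynamo in a smooth, isotropic random flow on $\R^3$ that is renewed at regular intervals. For two classes of such flows and small resistivity, we prove that the mean magnetic energy spectrum of every seed field converges, after normalization, to a single growing mode, and we determine this mode between the scale of the flow and the resistive scale. If the flow is statistically reversible, the mode obeys Kazantsev's $k^{3/2}$ law with an explicit logarithmic factor. If the strain is skewed, the exponent can change. We know of no earlier proof of Kazantsev's law for a velocity that is not white in time.
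\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Random motion of a conducting fluid can amplify a weak magnetic field. This is the standard explanation for the small-scale fields of galaxies and galaxy clusters. While the field is too weak to act on the fluid, it solves the induction equation
\begin{equation}\label{eq:ind}
\begin{cases}
\partial_t B+u\cdot\nabla B-B\cdot\nabla u=\eta\Delta B,\qquad \nabla\cdot B=0,\\
B|_{t=0}=B_0
\end{cases}
\end{equation}
on $\R^3$. Here $u$ is a given random, divergence-free velocity and $\eta>0$ is the resistivity. The \emph{mean spectrum} $E_t(k)$ is defined by
\[
\int_A E_t(k)\dd k=\E\int_{|p|\in A}|\hat B(t,p)|^2\dd p ,\qquad A\subseteq[0,\infty).
\]
In 1968, Kazantsev \cite{Kaz} predicted that for a smooth flow with unit length scale, and for large $t$,
\begin{equation}\label{eq:kaz}
E_t(k)\approx e^{\gamma t}k^{3/2},\qquad 1\ll k\ll k_\eta:=\eta^{-1/2}.
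\end{equation}
This is \emph{Kazantsev's law}. His derivation takes $u$ to be white in time, which gives a closed differential equation for the correlations of $B$. Physical flows are correlated in time, and it has been a standing question in dynamo theory whether \eqref{eq:kaz} holds for them.

We answer this question for two classes of renewing flows. The first has arbitrary smooth isotropic spatial statistics and a short but fixed correlation time. The second has an arbitrary correlation time and a random eddy size. In both, the spectrum converges to a power law times an explicit logarithmic factor. The exponent is exactly $3/2$ when the law of the flow is invariant under time reversal, and we give a flow without this symmetry for which it is not.

\subsection{Background and previous works on Kazantsev's law}

The white-in-time theory is due to Kazantsev \cite{Kaz} and Kraichnan and Nagarajan \cite{KN}. It was developed by Kulsrud and Anderson \cite{KA} and by Schekochihin, Boldyrev and Kulsrud \cite{SBK}, and the latter paper includes the $(\log\eta)^{-2}$ correction to the growth rate. As explained there, a basic difficulty is the boundary condition at the scale of the flow. It has usually been handled by choosing a particular velocity correlation or a cutoff.

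Two formal approaches go beyond white noise. The first replaces $u$ by a linear function of $x$ \cite{ZRMS}. In this approximation Chertkov, Falkovich, Kolokolov and Vergassola \cite{CFKV} found that time-reversible statistics give the correlation exponent corresponding to \eqref{eq:kaz}. The link between reversibility and the value $3/2$ is theirs. The approximation is justified only until the field reaches the scale of the flow, so it does not by itself determine the limit $t\to\infty$; see the discussion in \cite{KKISZ}.

The second approach expands around white noise. Bhat and Subramanian \cite{BS1,BS2} considered the renewing waves of \cite{DMSR,GB}. After splitting advection from diffusion, they found that the exponent $3/2$ is unchanged to first order in the correlation time. Compressible flows are treated in \cite{CSS}. Kopyev, Il'yn, Sirota and Zybin \cite{KISZ} added a third cumulant to the white-in-time model and found a flatter spectrum. These papers and \cite{CFKV} are the closest to ours. We prove both phenomena for \eqref{eq:ind} itself, with no linearization, splitting or truncation.

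On the rigorous side, fast dynamos have recently been constructed in \cite{CSV1,CSV2,Row}. Those results concern the growth of the field rather than the shape of its spectrum. For a passive scalar the counterpart of \eqref{eq:kaz} is Batchelor's law, a cumulative form of which was proved in \cite{BBPS}.

\section{Results and discussion}\label{sec:results}

A \emph{renewing flow} is a random divergence-free field $u$ whose restrictions to the time intervals $[n,n+1)$ are continuous, independent and identically distributed. Let $\Phi_t$ be its flow map and $M=D\Phi_1(0)$. We assume the following.
\begin{itemize}
\item[(A1)] For each $j\ge0$ there is a deterministic $C_j$ with $|\nabla^ju|\le C_j$.
\item[(A2)] The law of $u$ is invariant under translations and under $u\mapsto Ou(t,O^{-1}x)$, $O\in O(3)$.
\item[(A3)] The matrix $M$ is not almost surely orthogonal.
\end{itemize}
The flow is \emph{reversible} if $\tilde u(t)=-u(1-t)$ has the same law as $u(t)$ as a process on $0<t<1$.

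Let $(\omega,b)$ be a uniformly distributed orthonormal pair in $\R^3$, independent of $u$, and set
\begin{equation}\label{eq:L}
L(r)=\E\big[|Mb|^2\,|M^{-T}\omega|^{-r}\big].
\end{equation}
We will see that $L$ has a unique minimizer $q\in(0,5)$. We put
\[
\Lambda=L(q)>1,\qquad \sigma^2=L''(q)/\Lambda>0 .
\]

\subsection{Short correlation times}

Let $v$ be a time-independent, divergence-free random field that satisfies (A1), (A2) and $\E|\nabla v(0)|^2>0$. Replace it by an independent copy after each time $\tau$. After rescaling time, this is the renewing flow with $u=\tau v$ on $[0,1)$. An example is the flow of \cite{GB,BS1}, where $v=a\sin(\xi\cdot x+\psi)$ with a uniform orthonormal pair $(a,\xi)$ and a uniform phase $\psi$. Write $\Sigma$ for the symmetric part of $\nabla v(0)$.

\begin{theorem}\label{thm:short}
There is $\tau_0>0$ such that for each fixed $\tau\in(0,\tau_0]$ the flow $u=\tau v$ has the following properties. For all sufficiently small $\eta>0$ there are $\lambda_\eta>1$ and a probability density $E^\eta$ on $(0,\infty)$ such that:
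\begin{itemize}
\item[(1)] For every nonzero divergence-free $B_0\in L^2(\R^3)$ there is $c>0$ such that $\lambda_\eta^{-n}E_n\to cE^\eta$ in $L^1(0,\infty)$ as $n\to\infty$.
\item[(2)] As $\eta\to0$,
\[
\lambda_\eta=\Lambda\Big(1-\frac{2\pi^2\sigma^2}{(\log\eta)^2}+O(|\log\eta|^{-3})\Big).
\]
\item[(3)] There are numbers $A_\eta$, bounded above and below by positive constants, for which
\begin{equation}\label{eq:law}
\bar E^\eta(k)=A_\eta\,\frac{k^{q-1}}{k_\eta^{q}}\,\log k_\eta\,\sin\Big(\frac{\pi\log k}{\log k_\eta}\Big)
\end{equation}
approximates $E^\eta$ on shells. That is, for all $\theta>1$ and $\eps>0$ there is $N$, independent of $\eta$, such that
\[
\Big|\int_k^{\theta k}E^\eta-\int_k^{\theta k}\bar E^\eta\Big|\le\eps\int_k^{\theta k}\bar E^\eta\qquad\text{whenever } N\le k\le k_\eta/N .
\]
\end{itemize}
If $v$ and $-v$ have the same law, then $q-1=3/2$. In general,
\begin{equation}\label{eq:shift}
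q-1=\frac32+\frac{27}{14}\,\frac{\E\tr\Sigma^3}{\E\tr\Sigma^2}\,\tau+O(\tau^2).
\end{equation}
\end{theorem}

The correlation time stays fixed as $\eta\to0$. For symmetric $v$ the value $3/2$ is exact, rather than the first term of an expansion.

\begin{remark}[The logarithmic factor]
In the range of (3), the product of the last two factors in \eqref{eq:law} is comparable to $\min(\log k,\log(k_\eta/k))$. It does not affect the local slope. In particular, when $q=5/2$, the ratio of the energies in two consecutive dyadic shells tends to $2^{5/2}$ throughout $1\ll k\ll k_\eta$.
\end{remark}

\begin{remark}[A flow with a different exponent]
Let $v$ be a uniformly random translate and $O(3)$-rotation of $(\sin x_2,\,0,\,\sin x_1+\sin(x_1+x_2))$. Then $\E\tr\Sigma^2=1$ and $\E\tr\Sigma^3=3/16$, so the exponent is $\frac32+\frac{81}{224}\tau+O(\tau^2)$. For $-v$ the correction has the opposite sign.
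\end{remark}

\subsection{Arbitrary correlation times}

Our second result has no smallness assumption on the stretching within one renewal. Given a renewing flow $u$ and $D>0$, define $u^D$ on $[0,1)$ by
\[
u^D(t,x)=e^{a}u(t,e^{-a}x),
\]
where $a$ is uniform on $[0,D]$, independent of $u$, and drawn again at each renewal. This randomizes the size of the eddies. It does not change the law of $M$, so it does not change $q$, $\Lambda$ or $\sigma$.

\begin{theorem}\label{thm:long}
Let $u$ be any renewing flow satisfying (A1)--(A3). For each sufficiently large fixed $D$, conclusions (1)--(3) of Theorem~\ref{thm:short} hold for $u^D$. If $u$ is reversible, then $q-1=3/2$.
\end{theorem}

The reason for \eqref{eq:law} is as follows. After weighting by $k^{-q}$, magnetic energy at high wavenumbers performs a mean-zero random walk in $\log k$. Resistivity kills the walk near $\log k_\eta$. If it is also killed near $k=1$, then its principal eigenfunction is close to a sine. Killing near $k=1$ means that no mode at the scale of the flow grows as fast as $\Lambda^n$. This is a property of the whole nonlinear flow map, and it is the only place where we need $\tau$ small or $D$ large.

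\begin{remark}[Scope]
Like Kazantsev's prediction, the theorems concern the mean spectrum, and we make no claim about single realizations. Section~\ref{sec:main} proves (1)--(3) for every renewing flow that has a barrier in the sense of \eqref{eq:barrier}. We do not know whether the single-wave flow above has one for all $\tau$.
\end{remark}

\section{Proof of main theorems}\label{sec:main}

We first state the estimates that we need and then deduce the theorems from them. The estimates are proved in Sections~\ref{sec:kernel} and~\ref{sec:barrier}. Constants $c,C$, and those implicit in $\lesssim$, may depend on the flow. They do not depend on $\eta$ unless we say so.

\subsection{Estimates for the transfer kernel}

Write $\jb{k}=(1+k^2)^{1/2}$ and $s=\log\jb k$. A function $F$ of $s$ is also regarded as a function of $k$. A kernel $P$ acts on functions by $Pf(k)=\int P(k,\mathrm dk')f(k')$ and on measures from the right. We identify densities with measures.

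\begin{proposition}\label{prop:kernel}
Assume (A1) and (A2), and let $\eta\in[0,1]$. There are finite positive measures $P_\eta(k,\cdot)$ on $[0,\infty)$, weakly continuous in $k\ge0$, with these properties.
\begin{itemize}
\item[(a)] $E_{n+1}=E_nP_\eta$ for every divergence-free $B_0\in L^2$.
\item[(b)] $P_\eta\jb{\cdot}^a\le C_a\jb k^a$ for $a\in\R$. If $\eta>0$, then $P_\eta\jb\cdot^a\le C_{a,\eta}\jb k^{-a}$ for $a\ge0$.
\item[(c)] $P_\eta(k,\cdot)=m(k)\delta_k+R(k,\cdot)$, where $m\ge0$ is real analytic, $m(0)=1$, $R\ge0$ and $R(k,\{0\})=0$. For $k>0$ the measure $R(k,\cdot)$ is absolutely continuous, and it is continuous in $k$ in total variation.
\item[(d)] If $R(k,\cdot)\ne0$ for some $k>0$, there is $\kappa>0$ such that $\supp P_\eta(k,\cdot)$ contains $I_k=[\,|k-\kappa|,k+\kappa]$ for almost every $k$.
\item[(e)] $\|P_\eta(k,\cdot)-P_0(k,\cdot)\|_{TV}\lesssim\eta\jb k^2$.
\end{itemize}
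\end{proposition}

Define
\[
X=\log|M^{-T}\omega|,\quad J=\int_0^1|D\Phi_t(0)^{-T}\omega|^2\dd t,\quad
\|F\|_{s,a}=\sup_{s'\in\R}e^{-a|s'-s|}\max_{0\le j\le4}|F^{(j)}(s')|.
\]
By (A1), $|X|\le C$ and $c\le J\le C$.

\begin{proposition}\label{prop:high}
Assume (A1) and (A2). For $a\ge0$, $\eta\in[0,1]$, $s\ge0$ and $F\in C^4(\R)$,
\[
\big|P_\eta F(s)-\E\big[|Mb|^2e^{-2\eta k^2J}F(s+X)\big]\big|\le C e^{-3s/4}\|F\|_{s,a},
\]
where $C$ depends only on $a$ and the constants in (A1).
\end{proposition}

\begin{proposition}\label{prop:L}
Assume (A1)--(A3). Then $L$ has a unique minimizer $q$, with $0<q<5$ and $\Lambda>1$. If $u$ is reversible, then $q=5/2$. The probability measure
\[
\nu(A)=\Lambda^{-1}\E\big[|Mb|^2e^{-qX};\,X\in A\big]
\]
has compact support, mean zero, variance $\sigma^2>0$, and a nonzero absolutely continuous part. For $u=\tau v$ with $\tau$ small, (A3) and \eqref{eq:shift} hold, and uniformly for $r\in[0,5]$,
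\begin{equation}\label{eq:gamma}
L(r)=1+\tau^2\gamma(r)+O(\tau^3),\qquad \gamma(r)=\tfrac1{30}(r^2-5r+10)\,\E|\nabla v(0)|^2 .
\end{equation}
\end{proposition}

A \emph{barrier} is a function $h=e^{-qs}H(s)$, with $H\in C_b^4(\R)$ and $\inf H>0$, such that
\begin{equation}\label{eq:barrier}
P_0h(k)<\Lambda h(k)\qquad\text{for all }k\ge0 .
\end{equation}

\begin{proposition}\label{prop:barrier}
(a) The flow $\tau v$ has a barrier for all sufficiently small $\tau>0$. (b) If $u$ satisfies (A1)--(A3), then $u^D$ has a barrier for all sufficiently large $D$.
\end{proposition}

The flow $\tau v$ is reversible when $v$ and $-v$ have the same law. By Propositions~\ref{prop:L} and~\ref{prop:barrier}, both theorems therefore follow once we prove (1)--(3) for a flow that satisfies (A1)--(A3) and has a barrier. Fix such a flow for the rest of this section.

\subsection{Convergence to the growing mode}

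Set
\[
S=\log k_\eta,\qquad y=e^{s-S}=\sqrt\eta\,\jb k,\qquad w=e^{-s/2}+\min(1,y^2),
\]
\[
K_\eta F=\Lambda^{-1}e^{qs}P_\eta(e^{-qs}F),\qquad \nu*F(s)=\int F(s+x)\,\nu(\mathrm dx),\qquad \|F\|_s=\|F\|_{s,5}.
\]
We write $K=K_\eta$ and $P=P_\eta$, and take $y=0$ when $\eta=0$. Proposition~\ref{prop:high} with $a=10$ gives
\begin{align}
|KF-\nu*F|&\lesssim\big(e^{-3s/4}+\min(1,y^2)\big)\|F\|_s,\label{eq:K1}\\
KF&\le e^{-c\eta k^2}\,\nu*F+Ce^{-3s/4}\|F\|_s\qquad\text{if }F\ge0.\label{eq:K2}
\end{align}
Note that $\nu*e^{as}=\Lambda^{-1}L(q-a)e^{as}$, and that $L(q-a)>\Lambda$ for $a\neq0$. From now on $\eta>0$ is small.

\begin{lemma}\label{lem:supersub}
There is $H\in C^4_b(\R)$, independent of $\eta$, with $\inf H>0$ and $KH\le(1-cw)H$. There is also a nonzero, compactly supported, continuous $F\ge0$ on $[0,\infty)$ with $KF\ge(1-CS^{-2})F$.
\end{lemma}

\begin{proof}
The barrier gives $H_0$ with $K_0H_0<H_0$. By \eqref{eq:K1}, $K_0e^{-s/2}\ge(1+c)e^{-s/2}$ for large $s$. Let $H=H_0-\eps e^{-s/2}$ on $[0,\infty)$, extended to $\R$ with the stated bounds. For small $\eps$ we get
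\[
K_0H\le(1-ce^{-s/2})H .
\]
For large $s$ this follows from the two preceding inequalities, and on bounded sets it follows by continuity. By \eqref{eq:K1}, $\nu*H\le K_0H+Ce^{-3s/4}$. Hence \eqref{eq:K2} gives
\[
KH\le e^{-c\eta k^2}(1-ce^{-s/2})H+Ce^{-3s/4}.
\]
This proves the first claim for $s\ge s_1$, with $s_1$ independent of $\eta$. For $s\le s_1$ it follows from Proposition~\ref{prop:kernel}(e).

Choose $g\in C_b^\infty(\R)$ with $g>0$ on $(\frac13,\frac23)$, $g\le0$ elsewhere, and $g''>0$ at $\frac13$ and $\frac23$. For large $C$ we have $\frac12\sigma^2g''+Cg\ge c$ on $[\frac13,\frac23]$. Let $\tilde F(s)=g(s/S)$. By \eqref{eq:K1} and Taylor's formula, on $[S/3,2S/3]$,
\[
K\tilde F=\tilde F+\tfrac12\sigma^2S^{-2}g''(s/S)+O(S^{-3})\ge(1-CS^{-2})\tilde F .
\]
Since $K$ is positive, $F=\max(\tilde F,0)$ has the required property.
\end{proof}

\begin{lemma}\label{lem:mode}
Conclusion (1) holds with $\lambda_\eta=\rho\Lambda$, where $\rho\ge1-CS^{-2}$. Moreover $E^\eta P=\lambda_\eta E^\eta$, and $E^\eta$ has moments of all orders.
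\end{lemma}

\begin{proof}
Let $h=e^{-qs}H$, with $H$ from Lemma~\ref{lem:supersub}, and let $Qf=(\Lambda h)^{-1}P(hf)$. By weak continuity and Proposition~\ref{prop:kernel}(b), $Q$ acts on $C_0([0,\infty))$. Also $Q1\le1-cw$. Write $Q=m/\Lambda+R'$, where $R'f=(\Lambda h)^{-1}R(hf)$.

\textbf{Step 1} (Quasi-compactness): We claim that $m/\Lambda\le1-c$. On bounded sets this follows from $Q1\le1-cw$. For large $s$, apply \eqref{eq:K2} to $\varphi(\cdot-s)$, where $\varphi$ is a smooth bump with $0\le\varphi\le1$, $\varphi(0)=1$ and $\int\varphi\dd\nu<1$.

Let $\chi\in C_c((0,\infty);[0,1])$ equal $1$ on $[1,k_\eta]$. The operator $\chi R'$ is compact, by Proposition~\ref{prop:kernel}(c) and the Arzel\`a--Ascoli theorem. Since $w\ge c$ outside $[1,k_\eta]$,
\[
\|Q-\chi R'\|\le\sup\big((1-\chi)Q1+\chi m/\Lambda\big)\le1-c .
\]
So the spectrum of $Q$ outside the disc of radius $1-c$ consists of isolated eigenvalues of finite multiplicity. By Lemma~\ref{lem:supersub}, the spectral radius satisfies $\rho\ge1-CS^{-2}>1-c$.

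The spectral radius of a positive operator on a Banach lattice belongs to its spectrum \cite[Ch.~V]{Sch}. Thus $\rho$ is a pole of the resolvent, and the leading Laurent coefficient there is a nonzero positive operator. It provides a nonzero $\psi\ge0$ with $Q\psi=\rho\psi$, and a nonzero positive finite eigenmeasure of $Q$, which we write as $hE^\eta$. Then $E^\eta P=\lambda_\eta E^\eta$. By Proposition~\ref{prop:kernel}(b), $E^\eta$ has all moments, and we normalize its mass to be one.

\textbf{Step 2} (Positivity): We have $(\lambda_\eta-m)E^\eta=E^\eta R$ with $\lambda_\eta>\sup m$. Hence $E^\eta(\{0\})=0$, the measure $E^\eta$ is absolutely continuous, and Proposition~\ref{prop:kernel}(d) applies.

Suppose that a nonempty closed set $Z\subseteq[0,\infty)$ contains $I_k$ for a dense set of $k\in Z$. Then it contains $I_k$ for all $k\in Z$. Iterating, it contains $\kappa$, then $[0,2\kappa]$, and then all of $[0,\infty)$. Taking $Z=\supp E^\eta$ shows that $E^\eta$ has full support.

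Now let $f\ge0$ satisfy $Qf=\rho f$. If $f(k)=0$, then $f$ vanishes on $\supp P(k,\cdot)$. If $\{f=0\}$ has positive measure, we may therefore take for $Z$ the support of Lebesgue measure restricted to this set, and we get $f=0$. So $f$ is either zero or positive almost everywhere.

\textbf{Step 3} (The peripheral spectrum): Let $Qf=\zeta\rho f$ with $|\zeta|=1$ and $f\ne0$. Then $Q|f|\ge\rho|f|$. Integration against $hE^\eta$ shows that equality holds everywhere. Therefore
\[
|\zeta\rho-m/\Lambda|\,|f|=|R'f|\le R'|f|=(\rho-m/\Lambda)|f| .
\]
Since $m>0$ outside a discrete set, $\zeta=1$. If $f$ is real, its positive and negative parts are eigenfunctions, so by Step 2 it does not change sign. Hence the eigenspace is spanned by $\psi$. There is no Jordan block, because $(Q-\rho)f=\psi$ would give $\int h\psi\, E^\eta=0$.

It follows that $\rho^{-n}Q^n$ converges in norm to a projection of rank one. Thus $\lambda_\eta^{-n}hE_n\to chE^\eta$ in $L^1$, where $c$ is a positive multiple of $\int h\psi E_0>0$. We remove the weight $h$ by applying $P$ once more and using $P1\le C_\eta h$.
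\end{proof}

\subsection{The shape of the growing mode}

Let $\mu$ be the probability measure proportional to $e^{-qs}E^\eta$, in the variable $s$. Then $\mu(KF)=\rho\mu(F)$. We first show that $\mu$ has little mass near the two ends of the range.

\begin{lemma}\label{lem:ends}
We have $0<1-\rho\lesssim S^{-2}$ and $\mu(e^{-s/2}+y+y^q)\lesssim S^{-2}$.
\end{lemma}

\begin{proof}
Integrating $KH\le(1-cw)H$ against $\mu$ gives $0<\mu(w)\lesssim1-\rho\lesssim S^{-2}$. For $2\le a\le5$, \eqref{eq:K2} gives
\[
Ky^a\le C(e^{-c\eta k^2}+e^{-3s/4})y^a\le\tfrac12y^a+C\min(1,y^2).
\]
For the last step, consider separately $y$ above and below a large constant. Since $\mu(y^a)<\infty$ and $\rho\ge3/4$, we obtain $\mu(y^a)\lesssim\mu(w)$. For $0<a<2$, \eqref{eq:K1} gives
\[
\big(L(q-a)/\Lambda-\rho\big)\mu(y^a)=\mu(\nu*y^a-Ky^a)\lesssim\mu(e^{-3s/4}+y^2)\lesssim S^{-2}.
\]
The factor on the left is bounded below, because $\rho<1<L(q-a)/\Lambda$.
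\end{proof}

Let $d(s)=\min(|s|,|S-s|)$. For $s\ge0$,
\[
\big(e^{-3s/4}+\min(1,y^2)\big)(1+d(s))^2\lesssim e^{-s/2}+y .
\]
So \eqref{eq:K1} and Lemma~\ref{lem:ends} imply
\begin{equation}\label{eq:test}
|\rho\mu(F)-\mu(\nu*F)|\lesssim AS^{-2}\qquad\text{if }\|F\|_s\le A(1+d(s))^2\text{ for all }s\ge0 .
\end{equation}
We also have $\mu(s>S)\le\mu(y)\lesssim S^{-2}$. For $j\ge1$ put
\[
\xi_j=\pi j/S,\qquad \beta_j+i\alpha_j=\mu(e^{i\xi_js}),\qquad\hat\nu(\xi)=\int e^{i\xi x}\nu(\mathrm dx).
\]

\begin{proof}[Proof of conclusion (2)]
For $F=s(S-s)$ we have $\nu*F=F-\sigma^2$, and \eqref{eq:test} holds with $A\lesssim S$. Hence $(1-\rho)\mu(F)=\sigma^2+O(S^{-1})$, and so $\mu(F)\ge cS^2$. Now $\sin(\xi_1s)\ge F/S^2$ on $[0,S]$, while $F<0$ for $s>S$. It follows that
\begin{equation}\label{eq:a1}
\alpha_1\ge c .
\end{equation}
Next apply \eqref{eq:test} to $\cos(\xi_js)$ and to $\sin(\xi_js)$, using $|\sin(\xi_js)|\le\xi_jd(s)$. The numbers $e_j=(\rho-\hat\nu(\xi_j))(\beta_j+i\alpha_j)$ then satisfy
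\begin{equation}\label{eq:ej}
|e_j|\lesssim(1+\xi_j)^4S^{-2},\qquad|\operatorname{Im}e_j|\lesssim\xi_j(1+\xi_j)^3S^{-2}.
\end{equation}
Taking imaginary parts in the definition of $e_j$,
\begin{equation}\label{eq:im}
(\rho-\operatorname{Re}\hat\nu(\xi_j))\alpha_j=\beta_j\operatorname{Im}\hat\nu(\xi_j)+\operatorname{Im}e_j .
\end{equation}
Since $\nu$ has mean zero, $|\operatorname{Im}\hat\nu(\xi)|\lesssim\min(1,|\xi|^3)$. For $j=1$, \eqref{eq:a1}--\eqref{eq:im} give
\[
\rho=\operatorname{Re}\hat\nu(\xi_1)+O(S^{-3})=1-\frac{\pi^2\sigma^2}{2S^2}+O(S^{-3}).
\]
This is (2), because $S=\frac12|\log\eta|$.
\end{proof}

\begin{proof}[Proof of conclusion (3)]
We have $1-\operatorname{Re}\hat\nu(\xi)\ge\sigma^2\xi^2/4$ near $0$. Away from $0$ the left side is bounded below, because $\nu$ has an absolutely continuous part. With the formula for $\rho$, this gives
\[
\rho-\operatorname{Re}\hat\nu(\xi_j)\ge c\min(1,\xi_j^2)\qquad(j\ge2).
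\]
In particular $|\beta_j|\lesssim|e_j|/\min(1,\xi_j^2)$. Substituting this and \eqref{eq:ej} into \eqref{eq:im}, we find
\begin{equation}\label{eq:aj}
|\alpha_j|\lesssim\frac{(1+\xi_j)^5}{Sj}\qquad(j\ge2).
\end{equation}

Fix $\varphi\in C_c^\infty(\R)$. Let $s_0\in(0,S)$ be such that $d_0=d(s_0)$ is large in terms of $\varphi$. Expand $\varphi(s-s_0)=\sum_jf_j\sin(\xi_js)$ on $[0,S]$. The series is uniformly bounded on $\R$, and
\[
f_1=\frac2S\Big(\sin(\xi_1s_0)\int\varphi+O_\varphi(S^{-1})\Big),\qquad|f_j|\lesssim_\varphi S^{-1}\min\big(\xi_jd_0,(1+\xi_j)^{-6}\big).
\]
Splitting the sum at $\xi_j=1/d_0$ and at $\xi_j=1$, we see from \eqref{eq:aj} that $\sum_{j\ge2}|f_j\alpha_j|\lesssim_\varphi S^{-2}\log d_0$. The region $s>S$ contributes $O_\varphi(S^{-2})$ to the integral of the series. Since $\sin(\xi_1s_0)\ge2d_0/S$ and $\alpha_1\ge c$,
\begin{equation}\label{eq:local}
\mu(\varphi(\cdot-s_0))=\frac{2\alpha_1}{S}\sin\Big(\frac{\pi s_0}{S}\Big)\Big(\int\varphi+O_\varphi\Big(\frac{\log d_0}{d_0}\Big)\Big).
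\end{equation}

In the variable $s$ we have $E^\eta=y^q\mu/\mu(y^q)$. Taking $s_0=S-C$ in \eqref{eq:local} gives $\mu(y^q)\gtrsim S^{-2}$, and Lemma~\ref{lem:ends} gives the reverse bound. So $A_\eta=2\alpha_1/(S^2\mu(y^q))$ is bounded above and below.

Finally, take $s_0=\log k$. Apply \eqref{eq:local} to smooth upper and lower approximations of $e^{qx}\mathbf 1_{[0,\log\theta]}(x)$, leaving a small margin at the endpoints to absorb $\log\jb k-\log k$. As $d_0\to\infty$, uniformly in $\eta$,
\[
\int_k^{\theta k}E^\eta=(1+o(1))\,A_\eta\, S\sin\Big(\frac{\pi\log k}{S}\Big)\Big(\frac k{k_\eta}\Big)^q\,\frac{\theta^q-1}{q}.
\]
The sine varies by a factor $1+O(1/d_0)$ across the shell, so this proves (3).
\end{proof}

\section{The transfer kernel}\label{sec:kernel}

We construct $P_\eta$ in Section~\ref{sec:construction} and find its high-frequency limit in Section~\ref{sec:wkb}. Section~\ref{sec:exponent} treats the function $L$.

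\subsection{Construction and basic properties}\label{sec:construction}

Let $U$ be the time-one solution operator of the evolution equation in \eqref{eq:ind}, acting on all complex vector fields. It preserves the divergence-free condition. By the maximum principle and energy estimates, $U$ is bounded on $L^\infty$ and on every $H^a$, with deterministic bounds that are uniform in $\eta\in[0,1]$. For $\eta>0$ it also maps $H^{-a}$ to $H^a$.

For $p\in\R^3$ and $b\in\mathbb C^3$, define the stationary random field
\[
W_{p,b}(x)=e^{-ip\cdot x}\,U(e^{ip\cdot}b)(x).
\]
By the stochastic Lagrangian formula (see \cite{CI}), $W_{p,b}(x)$ is the average over an auxiliary Brownian motion $\beta$ of $e^{ip\cdot Z}\mathcal Mb$. Here $Z$ is the displacement of the noisy backward trajectory from $x$, and $\mathcal M$ is the forward Jacobian along it. We have $|\mathcal M|\le C$ and $|Z|\le C+\sqrt2|\beta_1|$. Hence $p\mapsto W_{p,b}$ extends to an entire function with values in the bounded random fields.

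Let $\Gamma_{p,b}$ be the spectral measure of $W_{p,b}$, so that
\[
\E\big[W_{p,b}(x)\cdot\overline{W_{p,b}(0)}\big]=\int e^{i\xi\cdot x}\,\Gamma_{p,b}(\mathrm d\xi).
\]
By Stone's theorem for the translation group, $\Gamma_{p,b}(A)$ is the squared $L^2$ norm of an orthogonal projection of $W_{p,b}(0)$, and the projection depends only on $A$. So $\Gamma_{p,b}(A)$ is a Hermitian form in $b$ and is real analytic in $p$. For the same reason, $\Gamma_{p,b}$ is continuous in $p$ in total variation. For $|p|=k$ and a unit vector $b\perp p$, define
\begin{equation}\label{eq:Pdef}
P_\eta(k,A)=\Gamma_{p,b}\{\xi:|p+\xi|\in A\},\qquad m(k)=\Gamma_{p,b}(\{0\}),
\end{equation}
and let $R(k,\cdot)$ be the contribution of $\xi\ne0$ to $P_\eta(k,\cdot)$. The stabilizer of $p$ in $O(3)$ acts irreducibly on the complexification of $p^\perp$. By (A2), these quantities therefore do not depend on the choice of $p$ and $b$. Weak continuity in $k$ is clear.

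\begin{proof}[Proof of Proposition~\ref{prop:kernel}(a)--(d)]
(a) Let $\hat B_0\in C_c^\infty$. Then $UB_0(x)=(2\pi)^{-3/2}\int e^{ip\cdot x}W_{p,\hat B_0(p)}(x)\dd p$. Inserting a Gaussian cutoff in $x$, using stationarity, and removing the cutoff, we obtain
\[
\E\int UB_0(x+z)\cdot\overline{UB_0(x)}\dd x=\iint e^{i(p+\xi)\cdot z}\,\Gamma_{p,\hat B_0(p)}(\mathrm d\xi)\dd p .
\]
By uniqueness of Fourier transforms, $E_1=E_0P_\eta$ when $B_0$ is divergence free. This extends to $L^2$ by density and to all $n$ by independence.

(b) Apply (a) and the Sobolev bounds on $U$ to data whose spectrum concentrates at $k$. Then use the lower semicontinuity of $P_\eta\jb\cdot^a$.

(c) The function $m$ is analytic by \eqref{eq:Pdef}. For a constant vector $b$, the field $Ub-b$ is the divergence of a bounded tensor. So the averages of $Ub$ over large balls tend to $b$, and the mean ergodic theorem gives $m(0)=1$. Also $R(0,\{0\})=0$ by definition.

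For $p\ne0$, let $\Gamma_p$ be the average of $\Gamma_{p,b}$ over real unit vectors $b\perp p$, restricted to $\xi\neq0$. Fix $p_0\ne0$ and $\eps>0$. For $k$ near $|p_0|$ and $\omega$ in a small spherical cap about $p_0/|p_0|$, we have $\|\Gamma_{k\omega}-\Gamma_{p_0}\|_{TV}<\eps$. Let $\pi_{k,\xi}$ be the law of $|k\omega+\xi|$ when $\omega$ is uniform in this cap. Averaging over $\omega$,
\[
\Big\|R(k,\cdot)-\int\pi_{k,\xi}\,\Gamma_{p_0}(\mathrm d\xi)\Big\|_{TV}\le\eps .
\]
For $\xi\ne0$ the variable $\omega\cdot\xi$ has a density, and $|k\omega+\xi|^2=k^2+|\xi|^2+2k\,\omega\cdot\xi$. So $\pi_{k,\xi}$ is absolutely continuous, and is continuous in $k$ in total variation. By dominated convergence the same holds for its integral against $\Gamma_{p_0}$. Since $\eps$ is arbitrary, (c) follows.

(d) Choose $p_0\neq0$ and a nonzero $\xi_0\in\supp\Gamma_{p_0}$, and let $\kappa=|\xi_0|$. Let $A$ be an open ball meeting the sphere $|\xi|=\kappa$. The function $p\mapsto\Gamma_p(A)$ is real analytic on $\R^3\setminus\{0\}$. It is positive at some rotation of $p_0$, hence almost everywhere. Using countably many balls, we see that $\supp\Gamma_p$ contains the whole sphere for almost every $p$. This gives (d).
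\end{proof}

\subsection{High frequencies}\label{sec:wkb}

\begin{proof}[Proof of Propositions~\ref{prop:high} and~\ref{prop:kernel}(e)]
Fix an orthonormal pair $(\omega,b)$, let $p=k\omega$, and let $B$ solve \eqref{eq:ind} with data $e^{ip\cdot x}b$. We use the WKB approximation
\[
B^{\rm a}_t=e^{ip\cdot\Phi_t^{-1}}\mathsf a_t,\qquad\mathsf a_t=\big(e^{-\eta k^2J_t}D\Phi_tb\big)\circ\Phi_t^{-1},\qquad J_t=\int_0^t|D\Phi_r^{-T}\omega|^2\dd r .
\]
The gradient of the phase is $k(D\Phi_t^{-T}\omega)\circ\Phi_t^{-1}$. When $B^{\rm a}$ is substituted into \eqref{eq:ind}, the transport terms, the stretching term, and the part of $\eta\Delta B^{\rm a}$ that is quadratic in this gradient cancel. Since $J_t\ge ct$ and $|\nabla^jJ_t|\lesssim t$, we have $|\nabla^j\mathsf a_t|\lesssim e^{-c\eta k^2t}$ for $j\le2$. So the residual is $O(\eta\jb ke^{-c\eta k^2t})$. The maximum principle gives
\begin{equation}\label{eq:wkb}
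\|B(1)-B_1^{\rm a}\|_{L^\infty}\lesssim\min(\eta\jb k,\jb k^{-1}).
\end{equation}
For $\eta=0$ the approximation is exact. Hence $W_{p,b}$ differs from its value at $\eta=0$ by $O(\eta\jb k^2)$, which proves Proposition~\ref{prop:kernel}(e).

For $k\le1$, Proposition~\ref{prop:high} follows from Proposition~\ref{prop:kernel}(b), so let $k\ge1$. The map $\Phi_1$ preserves volume and has bounded displacement. Averaging over large balls shows that a bounded stationary functional of $u$ has the same mean at $\Phi_1^{-1}(0)$ as at $0$. Thus \eqref{eq:wkb} and Taylor's formula give
\[
\E\big[B(1,x/k)\cdot\overline{B(1,0)}\big]=\E\big[|Mb|^2e^{-2\eta k^2J}e^{ix\cdot M^{-T}\omega}\big]+O(\jb x^2/k).
\]
Since $\int\jb x^2|\hat f(x)|\dd x\lesssim\|f\|_{H^4}$, Fourier inversion yields
\begin{equation}\label{eq:semi}
\int f\Big(\frac{p+\xi}k\Big)\Gamma_{p,b}(\mathrm d\xi)=\E\big[|Mb|^2e^{-2\eta k^2J}f(M^{-T}\omega)\big]+O(\|f\|_{H^4}/k).
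\end{equation}
Taking $x=0$ gives the same formula for $f=1$, with error $O(1/k)$.

Let $\chi\in C_c^\infty((0,\infty);[0,1])$ equal $1$ on the range of $e^X$. By \eqref{eq:semi}, the measure $(1-\chi(k'/k))P_\eta(k,\mathrm dk')$ has mass $O(1/k)$. By H\"older's inequality and Proposition~\ref{prop:kernel}(b),
\[
\int(1-\chi(k'/k))\,e^{a|s'-s|}P_\eta(k,\mathrm dk')\lesssim k^{-3/4},\qquad s'=\log\jb{k'} .
\]
For the remaining part of $P_\eta F$, use \eqref{eq:semi} with $f(\zeta)=\chi(|\zeta|)F(\log\jb{k|\zeta|})$. We have $\|f\|_{H^4}\lesssim\|F\|_{s,a}$ and $\log\jb{ke^X}=s+X+O(k^{-2})$. Averaging over $(\omega,b)$ completes the proof.
\end{proof}

\subsection{The exponent}\label{sec:exponent}

For a fixed matrix $M$ of determinant one, let $\ell_r(M)$ be the average of $|Mb|^2|M^{-T}\omega|^{-r}$ over orthonormal pairs. It depends only on the singular values of $M$. The next identity is a case of the Weyl group symmetry of Harish-Chandra's spherical functions \cite[Ch.~IV]{Hel}. We include the short proof.

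\begin{lemma}\label{lem:dual}
We have $\ell_r(M)=\avg|Mb|^{3-r}|M^{-T}\omega|^{r-2}=\ell_{5-r}(M^{-1})$.
\end{lemma}

\begin{proof}
Let $A$ be a linear isomorphism between Euclidean planes that multiplies area by $\delta$. The map $e\mapsto Ae/|Ae|$ between unit circles has Jacobian $\delta|Ae|^{-2}$, and $A^{-1}$ has the same singular values as $A/\delta$. Changing variables,
\[
\avg_e|Ae|^{-r}=\delta^{-1}\avg_e|A^{-1}e|^{r-2}=\delta^{1-r}\avg_e|Ae|^{r-2}.
\]
Apply this to the restriction of $M^{-T}$ to $b^\perp$, for which $\delta=|Mb|$. This gives the first equality. Exchanging $b$ and $\omega$ in it gives $\ell_r(M)=\ell_{5-r}(M^{-T})$. Finally, $M^{-T}$ and $M^{-1}$ have the same singular values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Since $\det M=1$, we have $\avg|Mb|^{-3}=1$. By Jensen's inequality and (A3), $\alpha=\E\log|Mb|>0$. Likewise $\beta=\E X>0$. The function $L$ is strictly convex, and by Lemma~\ref{lem:dual},
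\[
L(0)=\E|Mb|^2>\E|Mb|=L(2).
\]
The same inequality for $M^{-1}$ reads $L(5)>L(3)$. So there is a unique minimizer $q$, and it lies in $(0,5)$.

We show that $L(r)>1$ for all $r$. Replacing $M$ by $M^{-1}$ if necessary, we may assume that $r\le5/2$. If $(\omega,b,b')$ is an orthonormal basis, then
\[
|M^{-T}\omega|=|Mb\times Mb'|\le|Mb||Mb'|\le\tfrac12(|Mb|^2+|Mb'|^2),
\]
and by (A3) the two ends differ with positive probability. This gives $\beta\le2\alpha$, and also $L(r)>\E e^{(1-r)X}\ge1$ for $r\le1$. For $1<r\le5/2$, Lemma~\ref{lem:dual} and Jensen's inequality give $\log L(r)\ge(3-r)\alpha+(r-2)\beta$. This is positive because $0<\beta\le2\alpha$.

If $u$ is reversible, then $\Phi_1^{-1}$ has the law of $\Phi_1$. Moreover $D(\Phi_1^{-1})(0)$ is the inverse of $D\Phi_1(\Phi_1^{-1}(0))$, which has the law of $M$ by the averaging argument of Section~\ref{sec:wkb}. So $M^{-1}$ has the law of $M$. Then $L(r)=L(5-r)$, and $q=5/2$.

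The mean of $\nu$ is $-L'(q)/\Lambda=0$, and its variance is $L''(q)/\Lambda$. For a fixed non-orthogonal $M$, the function $\omega\mapsto X$ is analytic and nonconstant, so its law is absolutely continuous.

Now let $u=\tau v$. The matrix $Y=\frac12\log(M^TM)=\tau\Sigma+O(\tau^2)$ is symmetric and traceless. By rotation invariance,
\[
\ell_r(M)=\ell_r(e^Y)=1+c_2\tr Y^2+c_3\tr Y^3+O(|Y|^4),
\]
where the error is bounded in $C^2$ for $r\in[0,5]$, and $c_n$ is a polynomial of degree at most $n$ in $t=\frac52-r$. By Lemma~\ref{lem:dual}, $c_2$ is even in $t$ and $c_3$ is odd. They are therefore determined by $\ell_0=\frac13\tr e^{2Y}$ and $\ell_2=\avg|e^Yb|$. The first gives $(c_2,c_3)=(\frac23,\frac49)$ at $t=\frac52$. For the second we use
\[
\avg(b\cdot Yb)^2=\tfrac2{15}\tr Y^2,\quad\avg(b\cdot Yb)(b\cdot Y^2b)=\tfrac2{15}\tr Y^3,\quad\avg(b\cdot Yb)^3=\tfrac8{105}\tr Y^3,
\]
and obtain $(c_2,c_3)=(\frac4{15},\frac8{63})$ at $t=\frac12$. Hence
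\[
c_2=\tfrac1{15}\big(t^2+\tfrac{15}4\big),\qquad c_3=\tfrac1{315}\,t(81-4t^2).
\]
By stationarity and incompressibility, $\E\tr\Sigma^2=\frac12\E|\nabla v(0)|^2$. This proves \eqref{eq:gamma}. In particular $L(0)>1$ for small $\tau$, so (A3) holds. At the minimizer,
\[
\tfrac2{15}\,t\,\E\tr Y^2+\tfrac1{315}(81-12t^2)\,\E\tr Y^3=O(\tau^4).
\]
This gives first $t=O(\tau)$, and then \eqref{eq:shift}.
\end{proof}

\section{Construction of barriers}\label{sec:barrier}

It remains to prove Proposition~\ref{prop:barrier}. In this section $\eta=0$.

\subsection{Discussion of the proof}

The pure power $k^{-q}$ satisfies \eqref{eq:barrier} with equality in the limit $k\to\infty$. Near $k=0$ there is room to spare, since $m(0)=1<\Lambda$. The difficulty lies at wavenumbers comparable to those of the flow. For short correlation times we show that the white-in-time operator has the right sign there, whatever the velocity spectrum. We then perturb in $\tau$, uniformly in $k$. For $u^D$ the sign at intermediate wavenumbers is unknown, but averaging over the eddy size lets the gain at low wavenumbers outweigh it.

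In both cases we truncate a function that is singular at $k=0$. Fix a smooth nondecreasing $\vartheta$ on $[0,\infty)$ with $\vartheta(x)\le x$, with equality on $[0,1]$, and constant on $[2,\infty)$. Given $h_*$, write $h_N=N\vartheta(h_*/N)$. Then $h_N\le\min(h_*,2N)$.

\subsection{Short correlation times}

Write $P^\tau$ and $L_\tau$ for the kernel and the function \eqref{eq:L} of the flow $\tau v$. Let $\mathcal V(\mathrm d\kappa)$ be the image of the spectral measure of $v$ under $\xi\mapsto|\xi|$, so that $\int\kappa^2\mathcal V(\mathrm d\kappa)=\E|\nabla v(0)|^2$. Define
\begin{equation}\label{eq:G}
Gf(k)=\frac18\int\!\!\int_{-1}^1(1-z^2)\big[(k^2+\kappa^2+k'^2)f(k')-2k^2f(k)\big]\dd z\,\mathcal V(\mathrm d\kappa),
\end{equation}
where $k'^2=k^2+\kappa^2+2k\kappa z$. This is the adjoint of the mode-coupling operator of \cite{Kaz,KN,KA}.

\begin{lemma}\label{lem:G}
For bounded $f$, $P^\tau f=f+\tau^2Gf+O(\tau^3\|f\|_\infty)$, locally uniformly in $k$.
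\end{lemma}

\begin{proof}
Let $\mathcal LB=B\cdot\nabla v-v\cdot\nabla B$ and $B_0=e^{ip\cdot x}b$, with $b\perp p$ a real unit vector. Then $UB_0=B_0+\tau\mathcal LB_0+\frac12\tau^2\mathcal L^2B_0+O(\tau^3)$ in $L^\infty$. The first-order term in $P^\tau f$ vanishes because $\E v=0$.

By (A2), the covariance of $v$ at a frequency $\xi\ne0$ is $\frac12(I-\xi\xi^T/\kappa^2)$ times its spectral measure, where $\kappa=|\xi|$. A mode $\hat ve^{i\xi\cdot x}$ contributes $i[(b\cdot\xi)\hat v-(\hat v\cdot p)b]e^{i(p+\xi)\cdot x}$ to $\mathcal LB_0$. Let $z$ be the cosine of the angle between $p$ and $\xi$. The mean square of this contribution is
\[
(b\cdot\xi/\kappa)^2(\kappa^2+k\kappa z)+\tfrac12k^2(1-z^2).
\]
Averaging over the azimuth of $\xi$ gives $\frac14(1-z^2)(k^2+\kappa^2+k'^2)$. In $\E[\overline{B_0}\cdot\mathcal L^2B_0]$ the two terms containing $b\cdot\xi$ cancel, because the covariance is symmetric. What remains is $-\frac12k^2(1-z^2)$. An atom at $\xi=0$ contributes equally to gain and loss. Since $z$ is uniform on $[-1,1]$, we obtain \eqref{eq:G}.
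\end{proof}

The next inequality is the main point of the construction.

\begin{lemma}\label{lem:sign}
Let $h_*=k^{-5/2}$. Then $Gh_*<\gamma(\frac52)h_*$ for all $k>0$.
\end{lemma}

\begin{proof}
For $0<x\le1$ put
\[
I(x)=\frac12\int_{-1}^1(1-z^2)(1+x^2+\varrho^2)\varrho^{-5/2}\dd z,\qquad\varrho^2=1+x^2+2xz .
\]
We claim that $I(x)<\frac43+\frac12x^2$. For $x<1$, Pizzetti's expansion of the spherical means of $|\cdot|^{-2a}$ in $\R^5$ reads
\[
\frac34\int_{-1}^1(1-z^2)\varrho^{-2a}\dd z=\sum_{n\ge0}\frac{(a)_n(a-\frac32)_n}{(\frac52)_n\,n!}\,x^{2n},
\]
where $(a)_n$ is the rising factorial. Let $a_n$ and $b_n$ be the coefficients for $a=\frac54$ and $a=\frac14$. Then $a_0=b_0=1$ and $a_1=-\frac18$. For $n\ge1$,
\[
a_n<0,\qquad b_n=-\frac{5\,a_{n-1}}{16\,n(n+\frac32)} .
\]
For $n\ge1$ the coefficient of $x^{2n}$ in $\frac32I$ is $a_n+a_{n-1}+b_n$. It equals $\frac34$ for $n=1$ and is negative for $n\ge2$. This proves the claim for $x<1$. Fatou's lemma, with the negative $x^4$ term retained, gives it for $x=1$.

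Now fix $\kappa>0$, and consider one half of the inner integral in \eqref{eq:G} with $f=h_*$. If $\kappa\le k$, it equals
\[
k^{-1/2}\big(I(\kappa/k)-\tfrac43\big)<\tfrac12\kappa^2k^{-5/2}.
\]
If $\kappa>k$, it equals
\[
\kappa^{-1/2}I(k/\kappa)-\tfrac43k^{-1/2}<\tfrac12k^{-1/2}<\tfrac12\kappa^2k^{-5/2}.
\]
For $\kappa=0$ it vanishes. Integrating gives $Gh_*<\frac18\E|\nabla v(0)|^2h_*=\gamma(\frac52)h_*$.
\end{proof}

To make the perturbation uniform in $k$, we need to differentiate the error in Proposition~\ref{prop:high}.

\begin{lemma}\label{lem:deriv}
Let $F=e^{-rs}H(s)$ with $r\in[2,3]$ and $H\in C_b^\infty(\R)$, and set
\[
\Delta_\tau(s)=P^\tau F(s)-\E[|Mb|^2F(s+X)] .
\]
Then $\Delta_\tau$ is smooth in $\tau\in[0,1]$, and $|\partial_\tau^2\Delta_\tau|\le C_He^{-(r+9/16)s}$.
\end{lemma}

\begin{proof}
Let $B=e^{\tau\mathcal L}B_0$ with $B_0$ Schwartz and divergence free. For an operator $A$, the $\tau$-derivative of $\langle AB,B\rangle$ is $\langle A'B,B\rangle$, where
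\[
A'=[v\cdot\nabla,A]+A\,\nabla v+(\nabla v)^TA .
\]
If $A$ has a matrix symbol in $S_{1,0}^{-r}$, then so does $A'$, and such operators map $H^{-r/2}$ to $H^{r/2}$ \cite[Section 18.1]{Hor}. By (A1) the bounds are deterministic. Start from the multiplier $A=F(\log\jb{p})$ and iterate. With Proposition~\ref{prop:kernel}(a) this gives
\[
\Big|\partial_\tau^n\int P^\tau F\;E_0\dd k\Big|\le C_n\int\jb k^{-r}E_0\dd k\qquad(n\ge0).
\]
Let $E_0$ concentrate at $k$. By the Arzel\`a--Ascoli theorem, $P^\tau F(s)$ is smooth in $\tau$, with derivatives $O(e^{-rs})$. The expectation in $\Delta_\tau$ obeys the same bounds, by direct differentiation. On the other hand, Proposition~\ref{prop:high} gives $|\Delta_\tau|\lesssim e^{-(r+3/4)s}$. Now use the interpolation inequality $\|f''\|_\infty\lesssim\|f\|_\infty^{3/4}\|f\|_{C^8}^{1/4}$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}(a)]
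Write $\gamma=\gamma(\frac52)$, and truncate $h_*=k^{-5/2}$. Let $k_N=N^{-2/5}$. For $k\ge k_N$ we have $h_N(k)=h_*(k)$, so $Gh_N\le Gh_*<\gamma h_N$ by Lemma~\ref{lem:sign}. For $k\le k_N$, \eqref{eq:G} gives
\[
Gh_N(k)\lesssim\int(k_N^2+\kappa^2)\,h_N\big((\kappa-k_N)_+\big)\,\mathcal V(\mathrm d\kappa)=o(N)
\]
by dominated convergence, while $h_N(k)\ge N$. So we can fix $N$ such that $Gh_N<\gamma h_N$ on $[0,\infty)$.

Lemmas~\ref{lem:G} and~\ref{lem:deriv} and \eqref{eq:gamma} give $Ge^{-3s}=(\gamma(3)+O(e^{-9s/16}))e^{-3s}$, and $\gamma(3)>\gamma$. Hence for small $\eps>0$ the function $h=h_N-\eps e^{-3s}$ is positive and satisfies $Gh<\gamma h$ on $[0,\infty)$. Fix such an $\eps$. We can write $h=e^{-5s/2}H$ with $H\in C_b^\infty(\R)$ and $\inf H>0$. As $s\to\infty$,
\[
H=1-\eps e^{-s/2}+O(e^{-2s}),
\]
and the same bound holds for all derivatives of the remainder.

For $r$ near $\frac52$, let $h^r=e^{-rs}H$ and $\Theta_\tau=P^\tau h^r-L_\tau(r)h^r$. By Lemma~\ref{lem:G} and \eqref{eq:gamma}, locally uniformly in $s$,
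\begin{equation}\label{eq:Theta}
\Theta_\tau=\tau^2\big(Gh^r-\gamma(r)h^r\big)+O(\tau^3).
\end{equation}
In particular $\Theta_\tau$ and $\partial_\tau\Theta_\tau$ vanish at $\tau=0$. By the expansion of $H$,
\[
\Theta_\tau=\Delta_\tau-\eps\big(L_\tau(r+\tfrac12)-L_\tau(r)\big)e^{-(r+1/2)s}+O(e^{-(r+2)s}),
\]
and the last term obeys the same bound after two derivatives in $\tau$. Lemma~\ref{lem:deriv} now gives
\[
e^{(r+1/2)s}\,\partial_\tau^2\Theta_\tau\le-2\eps\big(\gamma(r+\tfrac12)-\gamma(r)\big)+C\tau+Ce^{-s/16}.
\]
So there is $s_1$ such that $\Theta_\tau<0$ on $[s_1,\infty)$ for all small $\tau>0$ and all $r$ near $\frac52$. On $[0,s_1]$ the same holds by \eqref{eq:Theta} and continuity in $r$. Since $q\to\frac52$ as $\tau\to0$, we may take $r=q$, and then $h^q$ is a barrier.
\end{proof}

\subsection{Arbitrary correlation times}

Let $P$ and $\tilde P$ be the kernels of $u$ and of the reversed flow $\tilde u$. To control the transfer of energy to very low wavenumbers, we use the classical fact that the adjoint of the induction equation reverses the velocity.

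\begin{lemma}\label{lem:balance}
As measures on $(0,\infty)^2$, $\;k^4\dd k\,P(k,\mathrm dk')=k'^4\dd k'\,\tilde P(k',\mathrm dk)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Leray projection. Let $f,g\in C_c^\infty((0,\infty))$ be real, and regard them as radial Fourier multipliers. The operator $\mathcal T=fUg\Pi$ has a bounded, stationary integral kernel that decays rapidly off the diagonal. By stationarity,
\[
\mathcal N(\mathcal T):=\E\int|\mathcal T(0,x)|_{HS}^2\dd x=\mathcal N(\mathcal T^*).
\]
By Plancherel's theorem and \eqref{eq:Pdef}, with an absolute constant $c$,
\[
\mathcal N(\mathcal T)=c\iint g(k)^2f(k')^2\,k^2\dd k\,P(k,\mathrm dk').
\]
We have $U^*A=D\Phi_1^T(A\circ\Phi_1)$, and so $\curl U^*=U^{-1}\curl$. Also $\mathcal T=\Pi\mathcal T$. Hence $\mathcal T^*=g\curl^{-1}U^{-1}\curl f\Pi$. The operator $U^{-1}$ is the propagator of $\tilde u$, and $\curl$ multiplies the norm of a divergence-free Fourier mode by its wavenumber. Therefore
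\[
\mathcal N(\mathcal T^*)=c\iint g(k)^2f(k')^2\,k^{-2}k'^4\dd k'\,\tilde P(k',\mathrm dk).\qedhere
\]
\end{proof}

We now use the variable $z=\log k\in\R$. Define
\[
TF(z)=\Lambda^{-1}\int(k/k')^qF(\log k')\,P(k,\mathrm dk'),
\]
and write $T(z,\mathrm dz')$ for its kernel. Lemma~\ref{lem:balance} says that
\begin{equation}\label{eq:bal}
\mathrm dz\,T(z,\mathrm dz')=\Lambda^{-1}e^{(5-q)(z'-z)}\dd z'\,\tilde P(e^{z'},\mathrm de^{z}).
\end{equation}

\begin{lemma}\label{lem:T}
There is a function $\mathsf e\ge0$ with $\int_z^{z+1}\mathsf e\lesssim\min(1,e^{-3z/4})$ such that
\[
|TF-\nu*F|\le\mathsf e\,\|F\|_{C^4}\qquad\text{for }F\in C_b^4(\R).
\]
Moreover, $\limsup_{z\to-\infty}\int_z^{z+1}T1\le1/\Lambda$.
\end{lemma}

\begin{proof}
Let $N\ge0$. Since $q<5$ and $\tilde P$ has bounded mass, \eqref{eq:bal} gives
\begin{equation}\label{eq:down}
\int_z^{z+1}T\big(z_1,(-\infty,z_1-N]\big)\dd z_1\lesssim e^{-(5-q)N}.
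\end{equation}
By \eqref{eq:Pdef},
\[
\Lambda\,T\big(z,(z-N,\infty)\big)=m(k)+\int_{\xi\ne0,\ |p+\xi|>e^{-N}k}\Big(\frac k{|p+\xi|}\Big)^q\,\Gamma_{p,b}(\mathrm d\xi).
\]
This is $O(e^{qN})$. As $k\to0$ it tends to $m(0)=1$, by dominated convergence and the continuity of $\Gamma_{p,b}$ in total variation. Together with \eqref{eq:down}, this proves the last assertion and the bound $\int_z^{z+1}T1\lesssim1$. So for $z\le z_0$, with $z_0$ a large constant, we can take $\mathsf e=1+T1$.

For $z>z_0$, write $F=\chi F+(1-\chi)F$, where the smooth cutoff $\chi$ vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Apply Proposition~\ref{prop:high} to $k^{-q}(\chi F)(\log k)$. Since $s-z=O(e^{-2z})$, we get $|T(\chi F)-\nu*F|\lesssim e^{-3z/4}\|F\|_{C^4}$. The other term is at most $\|F\|_\infty T(z,(-\infty,1])$. By \eqref{eq:bal} and Proposition~\ref{prop:kernel}(b) for $\tilde P$,
\[
\int_z^{z+1}T\big(z_1,(-\infty,1]\big)\dd z_1\lesssim\int_{-\infty}^1e^{(5-q)z'}\,\tilde P\big(e^{z'},[e^z,\infty)\big)\dd z'\lesssim e^{-z}.\qedhere
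\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}(b)]
By scaling, the operator $T$ of the flow $u^D$ is
\[
\bar TF(z)=\frac1D\int_0^DT[F(\cdot-a)](z+a)\dd a .
\]
Let $V(z)=\int_z^\infty(1-T1)$. By Lemma~\ref{lem:T} and the inequality $\Lambda>1$, we have $V(z)\to\infty$ as $z\to-\infty$, and
\begin{equation}\label{eq:V}
|V(z)|\lesssim e^{-3z/4}\quad(z\ge0),\qquad V(z)-V(z+D)\ge c\min(D,|z|)-C\quad(z\le0).
\end{equation}
Here, and until the last paragraph, constants do not depend on $D$. We look for $F=1-g/D$ with $\bar TF<F$. This means that
\begin{equation}\label{eq:goal}
D(F-\bar TF)(z)=V(z)-V(z+D)+\bar Tg(z)-g(z)>0 .
\end{equation}

Choose $z_1$ such that $V\ge1$ on $(-\infty,-z_1]$. Let $g=Ae^{-z/2}$ for $z\ge-z_1-\sup|X|$. On $[-z_1,\infty)$ we then have $\nu*g-g=(L(q+\frac12)/\Lambda-1)g$, which exceeds $2|V|$ if $A$ is large. Extend $g$ to a smooth nonincreasing function on $\R$ that is constant near $-\infty$ and has $g''\ge-\sigma^{-2}$. Since $\nu$ has mean zero, $\nu*g-g\ge-\frac12$ everywhere. Thus
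\begin{equation}\label{eq:g}
V+\nu*g-g\ge c\min(1,e^{-z/2})\qquad\text{on }\R .
\end{equation}

By \eqref{eq:V}, there is $z_2$ such that $V(z)-V(z+D)>\sup g$ whenever $z\le-z_2$ and $D\ge z_2$. As $\bar Tg\ge0$, \eqref{eq:goal} holds for these $z$. For $z\ge-z_2$, Lemma~\ref{lem:T} and \eqref{eq:V} give
\[
|\bar Tg-\nu*g|(z)+|V(z+D)|\lesssim(D^{-1}+e^{-3D/4})\min(1,e^{-3z/4}).
\]
So for large $D$, \eqref{eq:goal} follows from \eqref{eq:g} there as well. We also take $D>2\sup g$, so that $\frac12\le F\le1$.

Fix such a $D$, and let $\bar P$, $\bar m$ and $\bar\Gamma$ refer to $u^D$. We have shown that $h_*=k^{-q}F(\log k)$ satisfies $\bar Ph_*<\Lambda h_*$ on $(0,\infty)$. Where $h_*\le N$, it follows that $\bar Ph_N\le\bar Ph_*<\Lambda h_N$. The set where $h_*>N$ shrinks to $\{0\}$ as $N\to\infty$. Uniformly on this set, including $k=0$,
\[
\bar Ph_N(k)=\bar m(k)h_N(k)+\int_{\xi\ne0}h_N(|p+\xi|)\,\bar\Gamma_{p,b}(\mathrm d\xi)=(1+o(1))h_N(k)+o(N).
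\]
Here we used dominated convergence and the continuity of $\bar\Gamma_{p,b}$ in total variation. Since $h_N\ge N$ on this set and $\Lambda>1$, the function $h_N$ satisfies \eqref{eq:barrier} for large $N$. It is constant near $k=0$ and equals $k^{-q}F(\log k)$ for large $k$, so it has the form required of a barrier.
\end{proof}

\end{document}
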